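\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

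\title{Local cohomology with support in higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14F10, 14N07, 55R80}
\keywords{$\D$-modules, secant varieties, local cohomology, configuration spaces}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$, embedded by a sufficiently positive line bundle, and let $\Sigma_k$ be the cone over its $k$-th secant variety. For every $X$ and every $k$ we find all composition factors of the local cohomology modules $H^\bullet_{\Sigma_k}(S)$ whose Fourier transform has full support, and we express their multiplicities in terms of the Betti numbers of $X$. In particular, the formula counts the injective hull of the residue field and the intersection homology $\D$-modules of all the smaller secant varieties. It also gives the homology of the complement of a general hyperplane section of the secant variety. We deduce the cohomological dimension for all secant varieties of irregular surfaces, and for secant varieties of Veronese varieties in many variables. The same results hold for cactus varieties, and hence for ideals of catalecticant minors.
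\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq 2$, and fix an integer $k\geq 2$. Let $L$ be a \emph{$(2k+1)$-jet ample} line bundle on $X$. This means that $V=H^0(X,L)$ surjects onto $\bigoplus_i L/\m_{x_i}^{a_i}L$ whenever the points $x_i$ are distinct and $\sum a_i\leq 2k+2$. An example is the $d$-th power of a very ample bundle, for $d\geq 2k+1$. We put $W=V^*$, $N=\dim W$ and $S=\Sym V$. For $0\leq j\leq k$, let $\Sigma_j\subset W$ be the closure of the set of sums of $j$ vectors from the affine cone over $X$. It is the cone over the \emph{$j$-th secant variety} of $X$, and has dimension $j(n+1)$. The local cohomology modules $H^\bullet_{\Sigma_k}(S)$ have finite length over the Weyl algebra $\D$ of $W$. This paper has two main results.
\begin{enumerate}
\item For all $X$ and $k$, we compute the multiplicities in $H^\bullet_{\Sigma_k}(S)$ of a natural family of simple $\D$-modules supported on $\Sigma_0,\dots,\Sigma_k$.
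\item We show that in a range of top cohomological degrees there are no other composition factors. In many cases this determines the cohomological dimension $\cd(\Sigma_k)=\max\{j:H^j_{\Sigma_k}(S)\neq 0\}$.
\end{enumerate}

The simple modules in (1) are indexed by partitions. A general point of $\Sigma_j$ is a sum of $j$ vectors from the cone in only one way, up to order. Ordering the summands gives a covering of a dense open subset of $\Sigma_j$ with group $\SG_j$. A partition $\mu$ of $j$ thus defines a local system, through its Specht module, and we write $D_\mu$ for the corresponding simple regular holonomic $\D$-module. Two cases are familiar:
\begin{itemize}
\item $D_\emptyset=E=H^N_{\{0\}}(S)$ is the injective hull of the residue field at the origin.
\item $D_{(j)}$ is the intersection homology $\D$-module of $\Sigma_j$.
\end{itemize}
We call a composition factor \emph{principal} if its characteristic variety contains the cotangent space at the origin, or equivalently if its Fourier transform has full support. We record multiplicities in the symmetric function
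\[
\mathsf{H}_k(q)=\sum_{i,\mu}\ [H^{N-i}_{\Sigma_k}(S):D_\mu]\cdot q^i\cdot s_\mu ,
\]
where $s_\mu$ is a Schur function. As usual $h_a=s_{(a)}$ and $e_b=s_{(1^b)}$, with $h_0=e_0=1$ and $h_{-1}=e_{-1}=0$.

The answer is simplest for Veronese varieties, so we state that case first.

\begin{theorem}\label{thm:veronese}
Let $X=\PP^n$ and $L=\mathcal{O}(d)$, with $d\geq 2k+1$. Then
\[
\mathsf{H}_k(q)=\sum_{a+2b+2m=k}q^{(n+1)a+(n+4)b+m(m+4)}\binom{n-1}{m}_{q^2}\cdot(h_ae_b+h_{a-1}e_{b-1}),
\]
where $a,b,m\geq0$ and the binomial coefficient is Gaussian. For $i\leq 2n$, every composition factor of $H^{N-i}_{\Sigma_k}(S)$ is $E$ or $D_{(1)}$. If $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and $n\geq m(m+4)$, then
\[
\cd(\Sigma_k)=N-m(m+4)-\epsilon(n+1).
\]
\end{theorem}

Raicu \cite{Rai} proved that the Veronese cone $\Sigma_1$ has a single non-zero local cohomology module, equal to $D_{(1)}$, and he computed its $\GL_{n+1}$-character. Together with his formula, Theorem~\ref{thm:veronese} gives the characters of $H^{j}_{\Sigma_k}(S)$ for all $j\geq N-2n$. He also pointed out the difficulty of deciding whether $E$ is a composition factor of $H_Z^{\operatorname{codim}Z}(S)$. For the varieties of Theorem~\ref{thm:veronese}, this happens exactly when $(n,k)=(2,3)$, in which case
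\[
\mathsf{H}_3(q)=q^9\cdot(s_{(3)}+s_{(2)}+s_{(1,1)}+1)+q^8\cdot s_{(1)}.
\]

For arbitrary $X$, let $\beta_i$ be the Betti numbers, with $\beta_{-1}=0$, and define polynomials $c_m(q)$ by
\begin{equation}\label{eq:c}
\begin{split}
\sum_{m\geq0}c_m(q)t^m={}&\prod_{i=1}^{n}\big(1+(-1)^iq^{i+1}t\big)^{(-1)^i(\beta_i-\beta_{i-2})}\\
&\cdot\prod_{i=0}^{2n-3}\big(1+(-1)^iq^{i+5}t^2\big)^{(-1)^i\min(\beta_i,\beta_{i+2})}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:main}
A composition factor of $H^\bullet_{\Sigma_k}(S)$ is principal if and only if it is one of the modules $D_\mu$. The multiplicities are given by
\begin{equation}\label{eq:main}
\mathsf{H}_k(q)=\sum_{a+2b\leq k}q^{(n+1)a+(n+4)b}\cdot c_{k-a-2b}(q)\cdot(h_ae_b+h_{a-1}e_{b-1}).
\end{equation}
In particular, only hook partitions occur, the multiplicities do not depend on $L$, and $[H^{N-i}_{\Sigma_k}(S):E]$ is the coefficient of $q^i$ in $c_k(q)+q^{2n+5}c_{k-3}(q)$, where $c_{-1}=0$.
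\end{theorem}

The same expression computes all Betti numbers of the complement of a general hyperplane section of the secant variety (Corollary~\ref{cor:complement}). Our second main result says that in the top degrees the principal factors account for everything.

\begin{theorem}\label{thm:top}
All composition factors of $H^{N-i}_{\Sigma_k}(S)$ are principal in each of the following cases:
\[
\textup{(i) } i\leq n;\qquad \textup{(ii) } n=2\text{ and }i\leq 2k;\qquad \textup{(iii) } X=\PP^n\text{ and }i\leq 2n.
\]
\end{theorem}

\begin{corollary}\label{cor:cd}
Let $q^r$ be the lowest power of $q$ in \eqref{eq:main}. Then $\cd(\Sigma_k)\geq N-r>\operatorname{codim}\Sigma_k$, so $\Sigma_k$ is never a set-theoretic complete intersection. We have $\cd(\Sigma_k)=N-r$ if $r\leq n+1$, and this holds for every $X$ when $k=2m$ and $n\geq m(m+4)$. If $X$ is a surface with $\beta_1>0$, then for every $k$
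\[
\cd(\Sigma_k)=N-2k\qquad\text{and}\qquad H^{N-2k}_{\Sigma_k}(S)\simeq E^{\oplus\binom{\beta_1+k-1}{k}}.
\]
\end{corollary}

All of these statements remain true when $\Sigma_k$ is replaced by the cone over the \emph{cactus variety}, the union of the spans of all subschemes of length $k$. The modules $D_\mu$ stay the same. In the setting of Theorem~\ref{thm:veronese}, this cone is the zero set of the minors of size $k+1$ of the middle catalecticant matrix \cite{BB}.

The local cohomology of the cone $\Sigma_1$ is understood through the work of Ogus \cite{Ogu} and Hartshorne--Polini \cite{HP}. Secant varieties of quadratic Veronese embeddings and of two-factor Segre embeddings are determinantal, and were treated by Raicu and Weyman \cite{RW1,RW2}. For sufficiently positive embeddings, the strongest results we know are those of Chen, Dirks, Olano and Raychaudhury \cite{CDOR}, which refine \cite{OR,Bro}. They describe local cohomology in projective space, with its weight filtration, when $k=2$ or when $X$ is a curve. Their method rests on explicit resolutions built from the Hilbert scheme of $k$ points. That scheme is singular when $n\geq3$ and $k\geq4$, and in general even its components are unknown. Theorem~\ref{thm:main} shows that the principal factors are insensitive to this.

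As a check, take $k=2$. The coefficient of $s_{(1)}$ in \eqref{eq:main} is then
\[
q^{n+2}\Big(q^2+\sum_{i=1}^n(\beta_i-\beta_{i-2})q^i\Big).
\]
The expression in parentheses counts the primitive cohomology of positive degree of the blow-up of $X$ at a point, in agreement with \cite[Theorem~A]{CDOR}.

Outside the ranges of Theorem~\ref{thm:top} we do not determine the non-principal factors. They can exist, for instance when the cactus variety has a component other than the secant variety. Accordingly, we do not find the cohomological dimension in every case. For surfaces with $\beta_1=0$ our results give only $N-3k+1\leq\cd(\Sigma_k)\leq N-2k-1$.

To prove Theorem~\ref{thm:main}, we compute the Fourier transform of the constant sheaf on $\Sigma_k$ at a section $f\in V$ that defines a smooth hypersurface $H\subset X$. A point of $\Sigma_k$ is a functional with finite support on $X$. The key observation (Lemma~\ref{lem:translation}) is that, for $m\geq2$, the functionals of length at most $m$ at a given point are stable under adding first-order functionals. Since $f$ vanishes to second order nowhere, they contribute nothing to the Fourier transform. What remains is a configuration space of distinct points on $H$. We compute with it by adapting Randal-Williams' approach \cite{R-W} to Knudsen's formula \cite{Knu}. The result is a sum of tensor representations of the monodromy group of $H$, and these turn out to be the Fourier transforms of the modules $D_\mu$. For $\mu=(1)$ this last fact is classical \cite{Bry}, and related Fourier transforms are computed in \cite{CVX,Ion}.

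Section~\ref{sec:prelim} contains background on perverse sheaves, finite schemes and vanishing cycles. The Fourier transform is computed in Section~\ref{sec:fourier}, and the results on local cohomology are proved in Section~\ref{sec:loccoh}.

\section{Preliminaries}\label{sec:prelim}

Sheaves and homology have complex coefficients and refer to the classical topology. If $Z$ is locally closed, $\C_Z$ denotes its constant sheaf extended by zero.

\subsection{Perverse sheaves and local cohomology {\cite{BBD,HTT}}}\label{subsec:perverse}

For a closed subvariety $Z\subset W$, the Riemann--Hilbert correspondence sends $H^{N-i}_Z(S)$ to the Verdier dual of $\pH^i(\C_Z)$. It sends $D_\mu$ to a self-dual simple perverse sheaf $P_\mu$. We may therefore work with the composition factors of $\pH^i(\C_{\Sigma_k})$. We use three standard facts.
\begin{itemize}
\item[(P1)] If $\pi$ is an affine morphism, then $R\pi_!$ preserves $\pD^{\geq a}$.
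\item[(P2)] If $\pi$ is proper with fibers of dimension at most $e$, then $R\pi_*$ maps $\pD^{\geq a}$ to $\pD^{\geq a-e}$.
\item[(P3)] A constructible complex $\F$ lies in $\pD^{\geq a}$ if and only if $\{z:H^l_{\{z\}}(\F)\neq0\}$ has dimension at most $l-a$ for all $l$.
\end{itemize}

\subsection{The Fourier transform {\cite{Bry,KS}}}\label{subsec:FT}

Let $\F$ be a constructible complex on $W$ whose cohomology is locally constant along $\C^*$-orbits. Its Fourier--Sato transform $\F^\wedge$ is obtained by pulling back to $\{(\phi,f)\in W\times V:\re\phi(f)\leq0\}$ and pushing forward to $V$ with proper supports. It has the following properties \cite[\S3.7, Theorem~5.5.5, Proposition~10.3.18]{KS}.
\begin{itemize}
\item[(F1)] The functor $\F\mapsto\F^\wedge[N]$ is an equivalence, and is exact for the perverse $t$-structures.
\item[(F2)] The singular supports of $\F$ and $\F^\wedge$ coincide in $T^*W=W\times V=T^*V$.
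\item[(F3)] If $\sigma:W\times W\to W$ is addition, then $(R\sigma_!(\F\boxtimes\mathcal{G}))^\wedge=\F^\wedge\otimes\mathcal{G}^\wedge$.
\end{itemize}
Suppose that $\F^\wedge$ has locally constant cohomology on a non-empty Zariski open set $U$. By (F1), the assignment $P\mapsto P^\wedge|_U$ identifies the principal factors of $\pH^i(\F)$ with the simple factors of the local system $\mathcal{H}^i(\F^\wedge)|_U$, with multiplicities.

Fix $f\in V$. For a space $M$ with a map to $W$, let $M^-$ be the preimage of $\{\re\phi(f)\leq0\}$. For a cone $Z\subset W$, the stalk cohomology of $\C_Z^\wedge$ at $f$ is $H^\bullet_c(Z^-)$. We will use the following vanishing repeatedly:
\begin{equation}\label{eq:acyclic}
H^\bullet_c(M^-)=0\quad\text{if $M\subset W$ is stable under translation by $\C\psi$, where $\psi(f)\neq0$.}
\end{equation}
Indeed, $M^-$ is then a product with one factor $[0,\infty)$.

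\subsection{Finite schemes and their spans {\cite{BB,BJ}}}\label{subsec:finite}

We need three properties of smoothable finite subschemes of $X$. They form a closed subset of the Hilbert scheme. All subschemes of length at most two are smoothable. Finally, a subscheme is smoothable if and only if its connected components are, and this depends only on their isomorphism types \cite[Theorem~1.1]{BJ}. The class of all finite subschemes has the same properties. Deleting the word ``smoothable'' below therefore proves our results for cactus varieties.

For $x\in X$, let $W_x$ be the space of functionals on the stalk $L_x$ that kill $\m_x^aL_x$ for some $a$. A finite subscheme $Z$ has a span $\spn{Z}=H^0(L|_Z)^*\subset\bigoplus_xW_x$. The \emph{weight} $w(\phi)$ of $\phi\in W_x$ is the least length of a smoothable $Z$ supported at $x$ with $\phi\in\spn{Z}$. Let $W_{x,m}$ be the set of functionals of weight at most $m$. It is the union of the spans of the smoothable schemes of length exactly $m$ at $x$, because such a scheme can be enlarged by letting an extra point tend to $x$.

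\begin{lemma}\label{lem:translation}
For $m\geq1$, the set $W_{x,m}$ is stable under translation by $(L/\m_xL)^*$. For $m\geq2$, it is stable under translation by $(L/\m_x^2L)^*$.
\end{lemma}

\begin{proof}
The first assertion holds because $(L/\m_xL)^*$ lies in the span of every non-empty scheme supported at $x$. For the second, trivialize $L$ and choose local coordinates $z_1,\dots,z_n$. Let $\phi\in\spn{Z}$, with $Z$ smoothable of length $m$, and let $\psi$ kill $\m_x^2$. By the first assertion we may assume that $\psi(1)=0$.

If $\phi$ kills $\m_x^2$, then so does $\phi+\psi$, and its weight is at most two. Otherwise there are $e\geq2$ and $u\in\m_x^e$ such that $\phi(u)=1$ and $\phi(\m_x^{e+1})=0$. Since $e\geq2$, the substitution $z_i\mapsto z_i+\psi(z_i)u$ defines an automorphism $g$ of the completed local ring. By Taylor's formula,
\[
g(h)\equiv h+\psi(h)u\pmod{\m_x^{e+1}}\qquad\text{for all }h.
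\]
Hence $\phi+\psi=\phi\circ g$, and this lies in the span of a subscheme isomorphic to $Z$.
\end{proof}

Substitutions of this kind are familiar from Iarrobino's standard form for the dual generator of a Gorenstein algebra \cite{Iar}.

If $Z,Z'$ have length at most $k$, then $\spn{Z}+\spn{Z'}$ injects into $W$, by jet ampleness. For $j\leq k$, let $B_j$ be the vector bundle of pairs $(\phi,Z)$, with $Z$ smoothable of length $j$ and $\phi\in\spn{Z}$. It maps properly onto $\Sigma_j$. Hence each $\phi\in\Sigma_k$ has a unique expression $\phi=\sum\phi_x$ with $\phi_x\in W_x$ and $\sum w(\phi_x)\leq k$. We attach to it the zero-cycle $\cyc(\phi)=\sum w(\phi_x)\cdot x$. Writing $X^{(j)}$ for the symmetric power, we define
\[
\B_j=\{(\phi,\Gamma)\in\Sigma_j\times X^{(j)}:\cyc(\phi)\leq\Gamma\}.
\]
This set is closed in $W\times X^{(j)}$, since it is the image of $B_j$ under the proper map induced by the Hilbert--Chow morphism. Its fiber over $\Gamma=\sum m_x\cdot x$ is $\prod_xW_{x,m_x}$. The open subset $\B_j^\circ$ where $\cyc(\phi)=\Gamma$ maps to $\Sigma_j\setminus\Sigma_{j-1}$ by a proper bijection, hence by a homeomorphism.

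For a subvariety $Y\subset X$, let $\B_j(Y)$ be the part of $\B_j$ lying over $Y^{(j)}$. Let $\Sigma_j(Y)$ be the set of $\phi\in\Sigma_j$ whose cycle is supported in $Y$, and put $\Sigma_j^\circ(Y)=\Sigma_j(Y)\setminus\Sigma_{j-1}$. Only the support is required to lie in $Y$; the schemes are still subschemes of $X$. If $Y$ is closed and non-empty, the condition that $\cyc(\phi)$ have degree at most $j$ outside $Y$ is closed on $\Sigma_k$. Indeed, it describes the image of the closed subset of $\B_k$ where $\Gamma$ has degree at least $k-j$ on $Y$.

\subsection{Vanishing cycles and representation theory {\cite{AGV,Del,FH}}}\label{subsec:vanishing}

Let $U\subset V$ be the set of sections $f$ whose zero scheme $H$ is a smooth hypersurface. The \emph{vanishing homology} is $T=\ker(H_{n-1}(H)\to H_{n-1}(X))$. The intersection form on $T$ is non-degenerate. It is symmetric for $n$ odd and alternating for $n$ even. Let $G$ be its isometry group.

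\begin{lemma}\label{lem:monodromy}
We have $\dim T\geq2k$, and the image of $\pi_1(U)$ is Zariski dense in $G$. For each $1\leq j\leq k$, some section has exactly $j$ singular points, all of them nodes, with linearly independent vanishing cycles.
\end{lemma}

\begin{proof}
By jet ampleness, some section $f_1$ has the $A_{2k}$ singularity $z_1^{2k+1}+z_2^2+\dots+z_n^2$ at a point, and $V$ induces a versal deformation of it. The Milnor lattice of $A_{2k}$ is non-degenerate for both parities of $n$, so it injects into $T$. This gives $\dim T\geq2k$.

Deform $z_1^{2k+1}$ to a polynomial with $j$ double roots. This gives a section close to $f_1$ with $j$ nodes, whose vanishing cycles are independent in the Milnor lattice. The sections that are singular at these $j$ points have no other base points. By Bertini's theorem, a small perturbation among them removes all further singularities.

By \cite[Th\'eor\`eme~4.4.1]{Del}, the monodromy group is dense in $G$ unless $n$ is odd and the group is finite. In that case the intersection form would be definite, because the monodromy representation is absolutely irreducible. However, some section has the singularity $z_1^4+z_2^4+z_3^4+z_4^2+\dots+z_n^2$. Up to sign, its Milnor lattice is that of the affine Fermat quartic surface, which is indefinite. So the form on $T$ is indefinite.
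\end{proof}

For $|\mu|\leq k$, let $T_\mu$ be the space of traceless tensors in the Schur module $S_\mu T$ if $n$ is odd, and in $S_{\mu'}T$ if $n$ is even, where $\mu'$ is the conjugate partition. Since $\dim T\geq2k$, the $T_\mu$ are non-zero, self-dual, pairwise non-isomorphic irreducible representations of $G$, hence of $\pi_1(U)$. Assign to $T_\mu$ the symbol $s_\mu$. For $a+b\leq k$, the Newell--Littlewood rule \cite{KT} gives
\begin{equation}\label{eq:NL}
[T_{(a)}\otimes T_{(1^b)}]=\sum_\nu s_{(a)/\nu}\cdot s_{(1^b)/\nu}=h_ae_b+h_{a-1}e_{b-1}.
\end{equation}

\subsection{Complexes of spaces}\label{subsec:spaces}

Here all spaces are locally compact, and all spaces and maps are semialgebraic. A \emph{partial map} from $M$ to $M'$ is a proper map defined on an open subset of $M$. It is the same as a pointed map of one-point compactifications. Let $C(M)$ be the reduced singular chain complex of the one-point compactification. It is functorial for partial maps, and computes the Borel--Moore homology $H^{BM}_\bullet(M)$, which is dual to $H_c^\bullet(M)$. The shuffle product $C(M)\otimes C(M')\to C(M\times M')$ is a natural quasi-isomorphism, and is associative and graded-commutative.

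A \emph{complex of spaces} is a double complex with finitely many columns, of the following form. Each column is a finite sum of coinvariants $(C(M)\otimes\chi)_K$, where $K$ is a finite group acting on $M$ and $\chi$ is a character of $K$. The horizontal differential is a linear combination of partial maps, whose square vanishes formally. Morphisms are also linear combinations of partial maps. Homology always means that of the total complex.

Suppose that all spaces and maps lie over a base $Q$. Replace each $C(M)$ by the direct image with proper supports of the Godement resolution of $\C_M$. This turns a complex of spaces, contravariantly, into a complex of sheaves on $Q$. Its stalk cohomology is dual to the homology of the fibers, and its cohomology with compact supports is dual to the homology of the original complex. We obtain the \emph{fiberwise criterion}: a morphism over $Q$ that is a quasi-isomorphism on each fiber is a quasi-isomorphism.

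\section{The Fourier transform of a secant variety}\label{sec:fourier}

Let $Y\subset X$ be a smooth connected closed subvariety of positive dimension. The main case is $Y=X$, but ample divisors are needed for Theorem~\ref{thm:top}. Let $U_Y\subset V$ be the set of $f$ for which the zero scheme $H$ of $f|_Y$ is a smooth divisor on $Y$. For $f\in U_Y$, let $A(Y,f)$ be the free graded-commutative algebra on
\begin{equation}\label{eq:generators}
H_\bullet(H)[2]\ \ (\text{weight }1),\qquad\widetilde H_\bullet(Y)[1]\ \ (\text{weight }1),\qquad H_\bullet(H)[5]\ \ (\text{weight }2),
\end{equation}
where $[e]$ raises homological degrees by $e$. We give it the following differential, which preserves weight. It is zero on the first space. It maps the second space to the first by the Gysin map $\widetilde H_i(Y)\to H_{i-2}(H)$. It maps the third space to the symmetric square of the first by the diagonal $H_\bullet(H)\to H_\bullet(H)^{\otimes2}$.

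\begin{theorem}\label{thm:fourier}
For $m\leq k$, the sheaves $\mathcal{H}^i(\C_{\Sigma_m(Y)}^\wedge)$ are locally constant on $U_Y$. The stalk of the $i$-th one at $f$ is dual to the weight $m$ part of $H_i(A(Y,f))$. After semisimplification, this identification respects monodromy.
\end{theorem}

\begin{proof}
Fix $f\in U_Y$ and a point $y_0\in Y\setminus H$, and put $Y'=Y\setminus\{y_0\}$. We compute the homology of $C(\Sigma_m(Y)^-)$ through a chain of quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
C(\Sigma_m(Y)^-)\longrightarrow C(\Sigma_m^\circ(Y')^-)\longleftarrow\mathfrak{B}\longrightarrow\mathfrak{R}\longleftarrow\mathfrak{A}_m.
\end{equation}

\smallskip\noindent\emph{Step 1: removing the base point.}
The complement of $\Sigma_m^\circ(Y')$ in $\Sigma_m(Y)$ is the closed set where $\cyc(\phi)$ has degree at most $m-1$ outside $y_0$. By Lemma~\ref{lem:translation}, it is stable under adding multiples of the evaluation at $y_0$. Since $f(y_0)\neq0$, the first map in \eqref{eq:zigzag} is a quasi-isomorphism by \eqref{eq:acyclic}.

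\smallskip\noindent\emph{Step 2: inclusion--exclusion.}
Let $\mathfrak{B}$ be the complex of spaces whose column $p$, for $0\leq p\leq m$, is
\[
\big(C(\B_{m-p}(Y')^-\times(Y')^p)\otimes\sgn\big)_{\SG_p}.
\]
The horizontal differential is the alternating sum of the maps that remove one of the points $y_1,\dots,y_p$ and add it to the cycle. Adding all the points to the cycle makes $\mathfrak{B}$ a complex over $\B_m(Y')^-$.

The fiber of column $p$ over $(\phi,\Gamma)$ comes from the finite set of tuples with $\sum y_l\leq\Gamma-\cyc(\phi)$. Tuples with a repeated point vanish in the coinvariants. So the fiber of $\mathfrak{B}$ is quasi-isomorphic to the augmented chain complex of the simplex on $\supp(\Gamma-\cyc(\phi))$. This is exact unless $\Gamma=\cyc(\phi)$, and then it is $\C$ in column $0$. By the fiberwise criterion, restriction of column $0$ to the open subset $\Sigma_m^\circ(Y')^-$ is a quasi-isomorphism.

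\smallskip\noindent\emph{Step 3: discarding the non-reduced cycles.}
Let $\mathcal{R}_a\subset\B_a(Y')$ be the open subset where $\Gamma$ consists of distinct points. It is a vector bundle of rank $a$ over the configuration space of $Y'$. Define $\mathfrak{R}$ like $\mathfrak{B}$, with $\mathcal{R}_a$ in place of $\B_a(Y')$. Adding a point to the cycle is now a partial map, defined where the result is reduced. Restriction to open subsets gives a morphism $\mathfrak{B}\to\mathfrak{R}$.

Suppose that $\Gamma$ has multiplicity at least two at $x\in Y'$. By Lemma~\ref{lem:translation}, the fiber of $\B_a$ over $\Gamma$ is stable under translation by $(L/\m_x^2L)^*$. Since $f\in U_Y$, its image in $L/\m_x^2L$ is non-zero, so \eqref{eq:acyclic} applies to this fiber. Hence $\B_a(Y')^-\setminus\mathcal{R}_a^-$ has no Borel--Moore homology, and $\mathfrak{B}\to\mathfrak{R}$ is a quasi-isomorphism on each column.

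\smallskip\noindent\emph{Step 4: allowing points to collide.}
Let $\LL$ be the total space of $L^*|_{Y'}$, with its natural map to $W$, and put $F=\LL^-\times_{Y'}\LL^-$. The fiber of $\LL^-$ is a complex line over points of $H$, and a closed half-plane elsewhere. For any $m\geq0$ define
\[
\mathfrak{A}_m=\bigoplus_{a+p+2b=m}\big(C((\LL^-)^a\times(Y')^p\times F^b)\otimes\sgn_p\otimes\sgn_b\big)_{\SG_a\times\SG_p\times\SG_b},
\]
where the summand $(a,p,b)$ lies in column $p+b$. The horizontal differential is the alternating sum of $p+b$ maps. Each of them either includes a factor $Y'$ in $\LL^-$ as the zero section, or includes a factor $F$ in $\LL^-\times\LL^-$.

There is a partial map from $(\LL^-)^a$ to $\mathcal{R}_a^-$, defined where the base points $x_l$ of the vectors $v_l$ are distinct, which sends $(v_l)$ to $(\sum v_l,\sum x_l)$. Using it when $b=0$, and the zero map when $b>0$, we get a morphism $\mathfrak{A}_m\to\mathfrak{R}$. We claim that it is a quasi-isomorphism. By filtering according to $p$ and using the K\"unneth formula, we may restrict to the part with $p=0$, in each weight $e\leq m$. We then apply the fiberwise criterion over $(Y')^{(e)}$.

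Let $\Gamma=\sum m_x\cdot x$ have degree $e$. If $\Gamma$ is not supported in $H$, each component of each fiber over $\Gamma$ has a factor $[0,\infty)$, and both sides are acyclic. Suppose that $\Gamma$ is supported in $H$. The fiber of $(\LL^-)^a\times F^b$ is then a union of copies of $\C^e$, one for each ordered decomposition
\[
\Gamma=x_1+\dots+x_a+2z_1+\dots+2z_b.
\]
All maps between these copies are complex linear isomorphisms, so they preserve fundamental classes. After taking coinvariants, we are left with the augmented chain complex of the simplex on $\{x:m_x\geq2\}$, shifted by $2e$. If $\Gamma$ is not reduced, this complex is exact, and the fiber of $\mathcal{R}_e^-$ is empty. If $\Gamma$ is reduced, the complex is one-dimensional, and its generator maps to the fundamental class of the fiber $\C^e$ of $\mathcal{R}_e^-$. This proves the claim.

\smallskip\noindent\emph{Step 5: the homology of $\mathfrak{A}_m$.}
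The shuffle product makes $\mathfrak{A}=\bigoplus_m\mathfrak{A}_m$ a graded-commutative differential algebra. Filter it by columns. The first page of the spectral sequence is the free graded-commutative algebra on $H^{BM}_\bullet(\LL^-)$, $H^{BM}_\bullet(Y')[1]$ and $H^{BM}_\bullet(F)[1]$. The parts of $\LL^-$ and $F$ over $Y'\setminus H$ are acyclic, and their parts over $H$ are vector bundles of ranks one and two. Moreover $H^{BM}_\bullet(Y')=\widetilde H_\bullet(Y)$. So the generators are those of \eqref{eq:generators}.

On the third space, the differential $d^1$ is induced by the diagonal of $H$. To compute it on the second, take a cycle $c$ of positive dimension in $Y$, transverse to $H$. The chain $\{v\in\LL|_c:v(f)\in\mathbb{R}_{\leq0}\}$ lies in $\LL^-$. Transversally to $H$ it looks like $\{(z,\lambda)\in\C^2:z\lambda\in\mathbb{R}_{\leq0}\}$, whose boundary consists of the two axes. So this chain is a homology between the zero section over $c$ and $\pm\LL|_{c\cap H}$. Thus $d^1$ is the Gysin map up to sign. After adjusting signs of generators, $(E^1,d^1)=A(Y,f)$.

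We now lift the generators to $\mathfrak{A}$. Represent a basis of the first space by cycles in $C(\LL^-)$. For a basis element $\xi$ of the second or third space, choose a representing cycle in column $1$. Its horizontal boundary is homologous in column $0$ to the lift of $d\xi$. By adding a chain in column $0$, we obtain a lift of $\xi$ whose total boundary equals the lift of $d\xi$. Since $A(Y,f)$ is free, these choices define a filtered map of differential algebras $A(Y,f)\to\mathfrak{A}$. It is an isomorphism on $E^1$, hence a quasi-isomorphism, and the spectral sequence degenerates at $E^2$.

\smallskip\noindent\emph{Step 6: varying $f$.}
The spaces and maps of Steps 1--4 are defined in families over $U'=\{f\in U_Y:f(y_0)\neq0\}$. By Section~\ref{subsec:spaces}, the restriction of $\C_{\Sigma_m(Y)}^\wedge$ to $U'$ is quasi-isomorphic to the complex of sheaves attached to $\mathfrak{A}_m$. The divisors $H$ form a smooth proper family. Hence the column filtration gives a spectral sequence of local systems, whose stalks are dual to the spectral sequence of Step 5. This proves the theorem over $U'$. Finally, the sets $U'$ cover $U_Y$ as $y_0$ varies, and $\pi_1(U')\to\pi_1(U_Y)$ is surjective.
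\end{proof}

\begin{corollary}\label{cor:generic}
On $U$, every simple factor of $\mathcal{H}^i(\C_{\Sigma_k}^\wedge)$ is some $T_\mu$. If $T_\mu$ is recorded as $s_\mu$, then $\sum_i[\mathcal{H}^i(\C_{\Sigma_k}^\wedge)|_U]\cdot q^i$ is the right-hand side of \eqref{eq:main}.
\end{corollary}

\begin{proof}
We compute the homology of $A=A(X,f)$ in weights at most $k$. By the Lefschetz theorems, the Gysin map $g:\widetilde H_i(X)\to H_{i-2}(H)$ behaves as follows.
\begin{itemize}
\item For $1\leq i\leq n$ it is surjective, with kernel $K_i$ of dimension $\beta_i-\beta_{i-2}$.
\item For $i=n+1$ it is injective, with image the orthogonal complement of $T$.
\item For $i>n+1$ it is bijective.
\end{itemize}
Choose a graded complement $K'$ to $K=\bigoplus K_i$ in $\widetilde H_\bullet(X)$. The subalgebra generated by $K'[1]$ and $g(K')[2]$ has homology $\C$, and $A$ is obtained from it by freely adjoining further generators. So setting $K'[1]$ and $g(K')[2]$ equal to zero is a quasi-isomorphism, and it commutes with monodromy. The quotient is the free algebra on
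\[
T[n+1]\oplus K[1]\oplus H_\bullet(H)[5],
\]
where $T[e]$ now denotes $T$ placed in degree $e$.

For degree reasons, the only generator with non-zero differential is the fundamental class of $H$. Its differential is the element $\omega\in\Sym^2(T[n+1])$ dual to the intersection form. Here $\Sym^a(T[n+1])$ is $\Sym^aT$ for $n$ odd, and $\bigwedge^aT$ for $n$ even. Since $\dim T\geq2k$, multiplication by $\omega$ from $\Sym^{a-2}$ to $\Sym^a$ is injective for $a\leq k$, with cokernel $T_{(a)}$.

The rest of $H_\bullet(H)$ is the sum of $T$ and of trivial representations, of dimension $\min(\beta_i,\beta_{i+2})$ in each degree $0\leq i\leq2n-3$. Since $n+4$ and $n+1$ have opposite parities, $\Sym^b(T[n+4])=T_{(1^b)}$. Therefore, in weights at most $k$,
\[
H_\bullet(A)=\bigoplus_{a,b}T_{(a)}\otimes T_{(1^b)}\otimes R.
\]
The factor $T_{(a)}\otimes T_{(1^b)}$ has weight $a+2b$ and degree $(n+1)a+(n+4)b$. The factor $R$ is the free algebra on the remaining generators. It has trivial monodromy and Hilbert series \eqref{eq:c}. Now apply \eqref{eq:NL}.
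\end{proof}

\begin{corollary}\label{cor:complement}
Let $f\in U$, and let $M$ be the complement of the hyperplane $f=0$ in the projective secant variety $\PP\Sigma_k$. Then $\sum_i\dim\widetilde H_{i-1}(M)\cdot q^i$ is obtained by expanding the right-hand side of \eqref{eq:main} in Schur functions and replacing each $s_\mu$ with $\dim T_\mu$.
\end{corollary}

\begin{proof}
By \cite[Theorem~3.7.7]{KS}, the costalk of $\F^\wedge$ at $f$ is $R\Gamma_{\{\re\phi(f)\geq0\}}(W,\F)[-2N]$. Where $\F^\wedge$ is locally constant, the costalk is the stalk shifted by $[-2N]$. So the stalk of $\C_{\Sigma_k}^\wedge$ at $f$ computes the cohomology of the pair $(\Sigma_k,\Sigma_k\cap\{\re\phi(f)<0\})$. The first space is contractible, and the second is the product of $M$ with an open half-plane.
\end{proof}

\section{Local cohomology with support in secant varieties}\label{sec:loccoh}

To pass from Corollary~\ref{cor:generic} to Theorem~\ref{thm:main}, we identify the perverse sheaves that correspond to the local systems $T_\mu$.

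\begin{proposition}\label{prop:identify}
If $|\mu|\leq k$, then $P_\mu^\wedge|_U=T_\mu$.
\end{proposition}

\begin{proof}
Put $j=|\mu|$. The case $j=0$ is clear, so assume $j\geq1$. Let $P$ be the simple perverse sheaf on $W$ with $P^\wedge|_U=T_\mu$. Let $\LL$ be the total space of $L^*$ on $X$, and let $\sigma:\LL^j\to W$ be addition. The group $\SG_j$ acts on $R\sigma_!\C$. Let $\F$ be the multiplicity complex of the Specht module of $\mu$. It is supported in $\Sigma_j$, and on a dense open subset it is the local system defining $P_\mu$. So $P_\mu$ is the only composition factor of $\pH^\bullet(\F)$ with support $\Sigma_j$.

For $f\in U$ we have $H_c^\bullet((\LL^j)^-)=H^{\bullet-2j}(H^j)$. By the K\"unneth formula and its sign rule, the stalk of $\F^\wedge$ contains $S_\mu T$ for $n$ odd, and $S_{\mu'}T$ for $n$ even. Hence $P$ is a composition factor of $\pH^\bullet(\F)$. It remains to prove that its support contains $\Sigma_j$.

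Take a section $f_0$ with nodes $x_1,\dots,x_j$ and independent vanishing cycles $\delta_1,\dots,\delta_j$, as in Lemma~\ref{lem:monodromy}. Near $f_0$, the complement of $U$ is a normal crossing divisor $t_1\cdots t_j=0$. Here $t_l$ is the critical value near $x_l$, and $dt_l$ is evaluation at the critical point. The monodromy around $t_l=0$ acts on $T$ by
\[
\gamma_l=1+\nu_l,\qquad\nu_l=\pm\langle-,\delta_l\rangle\delta_l.
\]
The singular support of the intermediate extension $P^\wedge[N]$ contains the conormal bundle of $\{t_1=\dots=t_j=0\}$ if $\Pi=\prod_l(\gamma_l-1)$ is non-zero on $T_\mu$ \cite{GGM}.

The $\delta_l$ are pairwise orthogonal, so $\nu_l\nu_{l'}=0$ for $l\neq l'$. It follows that on $T^{\otimes j}$
\[
\Pi=\sum_{\tau\in\SG_j}\nu_{\tau(1)}\otimes\dots\otimes\nu_{\tau(j)}.
\]
The image of this operator is spanned by the tensors $\delta_{\tau(1)}\otimes\dots\otimes\delta_{\tau(j)}$. They are traceless, and they span a regular representation of $\SG_j$. Since $\Pi$ preserves a $G$-stable complement to the traceless tensors, it maps the traceless tensors onto this span. Since it commutes with $\SG_j$, it is non-zero on every $T_\mu$ with $|\mu|=j$.

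By (F2), the support of $P$ therefore contains the span of the nodes of every $j$-nodal section near $f_0$. These nodes fill a neighborhood of $(x_1,\dots,x_j)$, because the sections singular at $j$ given points form a vector bundle over the configuration space. So the support of $P$ contains $\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Corollary~\ref{cor:generic} and Proposition~\ref{prop:identify} with Sections~\ref{subsec:perverse} and~\ref{subsec:FT}. The empty partition arises only from $(a,b)=(0,0)$ and $(a,b)=(1,1)$, which gives the formula for $E$.
\end{proof}

For Theorem~\ref{thm:top}, we split each functional into its parts on and off an ample divisor. The first part is controlled by Theorem~\ref{thm:fourier}, and the second by (P1). We need two lemmas.

\begin{lemma}\label{lem:isolated}
Let $P$ be a composition factor of $\pH^\bullet(\C_{\Sigma_k})$. There is a smooth connected ample divisor $Y\subset X$ such that $P^\wedge|_{U_Y}\neq0$.
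\end{lemma}

\begin{proof}
Let $(\phi,Z)$ be a general point of a subvariety of $B_k$ that maps onto $\supp P$. By generic smoothness, each tangent vector to $\supp P$ at $\phi$ comes from a first-order deformation $(\phi_t,\mathcal{Z})$ over $\C[t]/(t^2)$. The ideal $I_Z$ maps into $t\mathcal{O}_{\mathcal{Z}}$, so $I_Z^2$ maps to zero. Hence $H^0(I_Z^2\otimes L)$ lies in the conormal space to $\supp P$ at $\phi$. By (F2), it lies in the support of $P^\wedge$.

By jet ampleness, this linear system has no base points outside $Z$. Its general member $f$ therefore has finitely many singular points. A general very ample divisor $Y$ avoids them and is transverse to $\{f=0\}$, so $f\in U_Y$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $Y\subset X$ be an ample divisor and let $1\leq j\leq k$. Then $\C_{\Sigma_j^\circ(X\setminus Y)}$ lies in $\pD^{\geq n+1}$. If $n=2$, it lies in $\pD^{\geq2j+1}$.
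\end{lemma}

\begin{proof}
The sheaf in question is the direct image with proper supports of $\C_{\B_j^\circ}$ along the affine morphism $W\times(X\setminus Y)^{(j)}\to W$. By (P1), it is enough to prove the bounds for $\C_{\B_j^\circ}$.

Let $(\phi,\Gamma)\in\B_j$. Choose a small coordinate ball around one point of $\Gamma$, and trivialize $L$ on it. For pairs close to $(\phi,\Gamma)$, we can translate the part supported in the ball and keep the rest fixed. This gives a local action of $\C^n$ on $\B_j$ that preserves $\B_j^\circ$. It is continuous because it lifts to $B_j$, which maps properly onto $\B_j$. The action translates the center of mass of the part of the cycle in the ball. So the pair $(\B_j,\B_j^\circ)$ is locally homeomorphic to the product of a ball in $\C^n$ with the analytic slice $(Q,Q^\circ)$ on which that center is fixed. The set $Q^\circ$ has no isolated points, since its functionals are non-zero and can be rescaled. Thus $\C_{Q^\circ}$ has no sections supported at a point, and lies in $\pD^{\geq1}$. By (P3), $\C_{\B_j^\circ}\in\pD^{\geq n+1}$.

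Now let $n=2$. All finite subschemes are smoothable, and $B_j$ is smooth of dimension $3j$ \cite{Fog}. The preimage $B_j^\circ$ of $\B_j^\circ$ consists of the pairs $(\phi,Z)$ for which the pairing $(u,v)\mapsto\phi(uv)$ on $H^0(\mathcal{O}_Z)\times H^0(L|_Z)$ is non-degenerate. It is the complement of a divisor, so $\C_{B_j^\circ}\in\pD^{\geq3j}$ by (P1). For these pairs $Z$ is defined by the annihilator of $\phi$, so $B_j^\circ$ maps homeomorphically onto $\B_j^\circ$. The fibers of $B_j\to\B_j$ lie in fibers of the Hilbert--Chow morphism, which have dimension at most $j-1$ \cite{Bri}. By (P2), $\C_{\B_j^\circ}\in\pD^{\geq2j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $P$ be a non-principal factor of $\pH^i(\C_{\Sigma_k})$, and choose $Y$ as in Lemma~\ref{lem:isolated}. Let $M_j\subset\Sigma_k$ be the set where $\cyc(\phi)$ has degree exactly $j$ outside $Y$. The unions $M_0\cup\dots\cup M_j$ are closed. Addition gives a continuous bijection
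\[
\Sigma_j^\circ(X\setminus Y)\times\Sigma_{k-j}(Y)\longrightarrow M_j.
\]
We check that it is a homeomorphism. Suppose that $\phi_l'+\phi_l''$ converges to $\phi\in M_j$. Choose smoothable schemes $Z_l'$ of length $j$ outside $Y$, and $Z_l''$ of length $k-j$ supported in $Y$, whose spans contain $\phi_l'$ and $\phi_l''$. After passing to a subsequence, they converge to schemes $Z'$ and $Z''$. Since $\B_k$ is closed, $\cyc(\phi)\leq[Z']+[Z'']$. As $Z''$ is supported in $Y$ and $\phi\in M_j$, the scheme $Z'$ is disjoint from $Y$. So $\spn{Z'}\cap\spn{Z''}=0$, and $\phi_l'$, $\phi_l''$ converge to the two parts of $\phi$.

By (F3), the complex $\C_{\Sigma_k}^\wedge$ is therefore an iterated extension of the complexes
\[
\mathcal{G}_j=\C_{\Sigma_j^\circ(X\setminus Y)}^\wedge\otimes\C_{\Sigma_{k-j}(Y)}^\wedge,\qquad0\leq j\leq k.
\]
On $U_Y$, the non-zero simple object $P^\wedge[N]$ is a composition factor of $\pH^i(\mathcal{G}_j[N])$ for some $j$. By Theorem~\ref{thm:fourier}, the second tensor factor has locally constant cohomology on $U_Y$. This cohomology lies in degrees at least $2(k-j)$, because each generator in \eqref{eq:generators} has degree at least twice its weight.

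If $j=0$, then $\mathcal{G}_0$ has locally constant cohomology on $U_Y$, and $P$ would be principal. So $j\geq1$. Lemma~\ref{lem:depth} and (F1) now give $i\geq n+1$. For $n=2$ they give $i\geq(2j+1)+2(k-j)=2k+1$. This proves (i) and (ii).

For (iii) we have $W=\Sym^d\C^{n+1}$. A form that is not a $d$-th power has two independent partial derivatives $g_1,g_2$. The tangent space to its $\GL_{n+1}$-orbit contains $\ell_1g_1+\ell_2g_2$ for all linear forms $\ell_1,\ell_2$. The linear syzygies between $g_1$ and $g_2$ form a space of dimension at most one, so the orbit has dimension at least $2n+1$. By Grothendieck's vanishing theorem, the support of $H^{N-i}_{\Sigma_k}(S)$ has dimension at most $i$. For $i\leq2n$ it is therefore contained in $\Sigma_1$.

By \cite[Theorem~1.2]{Rai}, the simple equivariant $\D$-modules supported in $\Sigma_1$ are $E$, $D_{(1)}$, and $d-1$ modules on which the scalar $d$-th roots of unity act non-trivially. These scalars act trivially on $W$, hence on local cohomology. So only $E$ and $D_{(1)}$ occur.
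\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cd}]
Theorem~\ref{thm:main} gives $H^{N-r}_{\Sigma_k}(S)\neq0$. Since $c_2(q)$ contains $q^5$, the term $(a,b)=(k-2,0)$ shows that $r\leq(n+1)(k-2)+5<\dim\Sigma_k$. If $r\leq n+1$, then $H^{N-i}_{\Sigma_k}(S)=0$ for $i<r$, by Theorem~\ref{thm:top}(i). If $k=2m$ and $m\leq n-1$, then $c_k(q)$ contains $q^5q^7\cdots q^{2m+3}$, so $r\leq m(m+4)$.

No power of $q$ below $q^{2k}$ occurs in \eqref{eq:main}. The term $q^{2k}$ comes only from the factor $(1-q^2t)^{-\beta_1}$ of \eqref{eq:c}, and its coefficient is $\binom{\beta_1+k-1}{k}$. The statement about surfaces now follows from Theorem~\ref{thm:top}(ii), because a holonomic module supported at the origin is a direct sum of copies of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:veronese}]
For $X=\PP^n$, the series \eqref{eq:c} is
\[
\prod_{l=0}^{n-2}(1+q^{2l+5}t^2)=\sum_mq^{m(m+4)}\binom{n-1}{m}_{q^2}t^{2m},
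\]
so the formula for $\mathsf{H}_k(q)$ is a case of \eqref{eq:main}. The second assertion was shown in the proof of Theorem~\ref{thm:top}(iii). Finally, let $k=2m+\epsilon$ and $n\geq m(m+4)$. The lowest power of $q$ comes from $(a,b)=(\epsilon,0)$, and its exponent is $r=m(m+4)+\epsilon(n+1)\leq2n+1$. By Theorem~\ref{thm:top}(iii), the modules $H^{N-i}_{\Sigma_k}(S)$ with $i<r$ vanish, so $\cd(\Sigma_k)=N-r$.
\end{proof}

\begin{thebibliography}{CDOR}

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bri]{Bri} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. \textbf{41} (1977).

\bibitem[Bro]{Bro} D.~Brogan, \emph{Invariants of the singularities of secant varieties of curves}, arXiv:2408.16736.

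\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986).

\bibitem[BB]{BB} W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[BJ]{BJ} J.~Buczy\'nski and J.~Jelisiejew, \emph{Finite schemes and secant varieties over arbitrary characteristic}, Differential Geom. Appl. \textbf{55} (2017).

\bibitem[CDOR]{CDOR} Q.~Chen, B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{Hodge theory of secant varieties}, arXiv:2602.04038.

\bibitem[CVX]{CVX} T.-H. Chen, K.~Vilonen and T.~Xue, \emph{On the cohomology of Fano varieties and the Springer correspondence}, Adv. Math. \textbf{318} (2017).

\bibitem[Del]{Del} P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980).

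\bibitem[Fog]{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation theory}, Springer, 1991.

\bibitem[GGM]{GGM} A.~Galligo, M.~Granger and Ph.~Maisonobe, \emph{$\D$-modules et faisceaux pervers dont le support singulier est un croisement normal}, Ann. Inst. Fourier \textbf{35} (1985).

\bibitem[HP]{HP} R.~Hartshorne and C.~Polini, \emph{Simple $\D$-module components of local cohomology modules}, J. Algebra \textbf{571} (2021).

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Iar]{Iar} A.~Iarrobino, \emph{Associated graded algebra of a Gorenstein Artin algebra}, Mem. Amer. Math. Soc. \textbf{107} (1994).

\bibitem[Ion]{Ion} A.~Ionov, \emph{Fourier transform on the locus of cyclic spectral curves in the Hitchin base}, arXiv:2404.13787.

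\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Knu]{Knu} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[KT]{KT} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987).

\bibitem[Ogu]{Ogu} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{98} (1973).

\bibitem[OR]{OR} S.~Olano and D.~Raychaudhury, \emph{Local cohomology and singular cohomology of secant varieties via mixed Hodge modules}, preprint, 2024.

\bibitem[Rai]{Rai} C.~Raicu, \emph{Characters of equivariant $\D$-modules on Veronese cones}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[RW1]{RW1} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory \textbf{8} (2014).

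\bibitem[RW2]{RW2} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. London Math. Soc. \textbf{94} (2016).

\bibitem[R-W]{R-W} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, arXiv:2306.02345.

\end{thebibliography}

\end{document}
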